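\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\A}{\mathcal A}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\U}{\mathrm U}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\g}{\mathfrak g}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remark}[theo]{Remark}
\newenvironment{rem}{\begin{remark}\rm}{\end{remark}}
\newenvironment{pf}{\noindent{\it Proof.}}{\hfill$\square$\vspace{3mm}}

\title{Kuiper's theorem for scales of Hilbert spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

N.H. Kuiper \cite{Ku} proved in 1965 that the general linear group of an
infinite-dimensional separable Hilbert space is contractible. The same was
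later shown for many classical Banach spaces, and B.S. Mityagin \cite{Mi}
isolated general conditions under which the argument works (see \cite{Sc}
for a survey).

We consider a Hilbert space which carries several norms at once, such as a
scale of Sobolev spaces. Scales are the local models in the polyfold theory
of Hofer, Wysocki and Zehnder \cite{HWZ} and in the approach to Floer theory
of Frauenfelder and Weber \cite{F2,FW1,FW2}. In a bundle of such spaces each
level is trivial by Kuiper's theorem. Whether the levels can be trivialized
together depends on the topology of the group of operators which are
invertible on all of them. Let us first define this group.

The scalars are real or complex, and $\N=\{1,2,\ldots\}$. Let $I$ be a
countably infinite set. For a weight $w:I\to(0,\infty)$ let $\ell^2(w)$ be
the Hilbert space with norm $(\sum_i w(i)^2|x_i|^2)^{1/2}$. The norm of an
$I\times I$ matrix $a$ as an operator on $\ell^2(w)$ is
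$$
 \|a\|_w=\|waw^{-1}\|,
$$
where $w$ is regarded as a diagonal matrix and $\|\cdot\|$ is the operator
norm on $\ell^2(I)$. By a {\em diagonal scale} we mean a finite or infinite
sequence $W=(w_0,w_1,\ldots)$ of weights with $w_0=1$, or the corresponding
sequence of spaces $H_k=\ell^2(w_k)$. Let $\A(W)$ be the algebra of matrices
$a$ such that $\|a\|_w<\infty$ for all $w\in W$, with the topology given by
these norms. We write $\GL(W)$ for its group of invertible elements and
$\U(W)$ for the subgroup of those which are unitary on $H_0$ (orthogonal, if
the scalars are real). When $H_0\supset H_1\supset\cdots$, the group $\GL(W)$
consists of the automorphisms of $H_0$ which restrict to automorphisms of
every $H_k$.

A {\em compact pair} is a compact dense inclusion $H_1\subset H_0$ of
infinite-dimensional Hilbert spaces. The following results are due to
Kuiper \cite{Ku} and Frauenfelder \cite{F1}, respectively.

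\begin{theo}\label{Kuiper}
If $W=(1)$, then $\GL(W)$ and $\U(W)$ are contractible.
\end{theo}

\begin{theo}\label{Fr}
Every compact pair is isometric to $\ell^2(\lambda)\subset\ell^2(\N)$ for a
unique unbounded sequence $0<\lambda_1\le\lambda_2\le\cdots$. Two compact
pairs are isomorphic if and only if the ratio of their sequences is bounded
above and away from zero.
\end{theo}

Does Theorem \ref{Kuiper} hold for a compact pair, for instance for
$W^{1,2}(S^1)\subset L^2(S^1)$? We recall this question as having been asked
by P. Kronheimer on MathOverflow; the attribution is from memory, and we
treat both groups over both fields. We know of no previous answer. For the
pair $W^{1,2}_0(\Omega)\subset L^2(\Omega)$ the group $\U(W)$ is the
Banach--Lie group studied in \cite{ACD}.

We will show that the answer is positive for Sobolev pairs and negative in
general, and we will determine exactly when it is positive (see
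\ref{pair}). The positive part is a theorem on diagonal scales with any
number of levels (see \ref{main}). It applies to the full Sobolev scale of a
closed manifold and to the exponentially weighted spaces of paths used in
Floer theory (see \ref{examples}).

Kuiper first deforms a compact family of operators until it is the identity
on an infinite-dimensional subspace. He then uses that subspace to hold
infinitely many copies of the family and of its inverse. The subspace is
found by a gliding hump construction and may be arbitrarily lacunary. For a
compact pair this is not enough, since by Theorem \ref{Fr} a lacunary part
of the pair is not isomorphic to the whole. Moreover the operators in
$\A(W)$ need not be close to band matrices, as they may move vectors
arbitrarily far in the direction of decreasing weight. We obtain a subspace
of the required size from the solution of the Kadison--Singer problem by
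Marcus, Spielman and Srivastava \cite{MSS} (see \ref{select}). The negative
part rests on a trace constructed from F{\o}lner projections. A similar
obstruction for uniform Roe algebras was found by Manuilov and Troitsky
\cite{MT}.

For a compact pair with sequence $\lambda$ the outcome is that the following
four properties are equivalent:

(1) $\GL(1,\lambda)$ is contractible.

(2) $\U(1,\lambda)$ is contractible.

(3) $\sup_n\lambda_{2n}/\lambda_n<\infty$.

(4) The pair is isomorphic to the direct sum of two copies of itself.

\section{Scales whose groups are contractible}

We call a diagonal scale $W$ {\em self-similar} if there is an injection
$\sigma:I\times\N\to I$ such that for each $w\in W$ there are constants
$c>0$ and $C\ge1$ with
\begin{equation}\label{SS}
 C^{-1}c^jw(i)\le w(\sigma(i,j))\le Cc^jw(i),\qquad i\in I,\ j\in\N .
\end{equation}

\begin{theo}\label{main}
If $W$ is a self-similar diagonal scale, finite or infinite, then $\GL(W)$
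and $\U(W)$ are contractible.
\end{theo}

We treat the two groups together and call the group in question $G$. By
repeating the last weight we may suppose that the sequence $W$ is infinite.

If $G=\GL(W)$, put $W_k=\{w_0,\ldots,w_k\}$. If $G=\U(W)$, put
$W_k=\{w_0^{\pm1},\ldots,w_k^{\pm1}\}$. Note that (\ref{SS}) holds for $1/w$
with $1/c$ in place of $c$. In both cases let
$$
 \|a\|_k=\max_{w\in W_k}\|a\|_w ,
$$
and let $\A$ be the algebra of matrices for which all the norms
$\|\cdot\|_k$ are finite. Let $\A_k$ be the closure of $\A$ in the Banach
algebra of matrices with $\|a\|_k<\infty$. Thus $\A_{k+1}$ is dense in
$\A_k$ and $\bigcap_k\A_k=\A$.

In the first case let $G_k$ be the group of invertible elements of $\A_k$,
and let $\g_k=\A_k$. In the second case the identity
$\|a^*\|_w=\|a\|_{1/w}$ shows that $\A_k$ is a Banach $*$-algebra; we let
$G_k$ be its unitary group and $\g_k$ its skew-adjoint part. In both cases
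$G=\bigcap_kG_k$, and the topology of $G$ is given by the norms
$\|\cdot\|_k$. (For $\U(W)$ this uses the continuity of inversion.) The
exponential maps $\g_k$ into $G_k$. The logarithm, defined by its power
series, maps $\{g\in G_k:\|g-1\|_k<1/2\}$ into $\g_k$; in the unitary case
this follows from the spectral theorem on $\ell^2(I)$. In particular $G_k$
is a metrizable Banach manifold.

The first two lemmas below carry out the two steps of Kuiper's scheme in
$G_k$. The third lets us pass from the groups $G_k$ to their intersection.

Let $(e_i)$ be the standard basis. For $J\subset I$ let $P_J$ be the
coordinate projection, which satisfies $\|P_J\|_w\le1$ for every $w$. For an
injection $\phi:J\to I$ let $v_\phi$ be the matrix which sends $e_i$ to
$e_{\phi(i)}$ for $i\in J$ and the other basis vectors to $0$. Then
\begin{equation}\label{vnorm}
 \|v_\phi\|_w=\sup_{i\in J}\frac{w(\phi(i))}{w(i)},\qquad
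 \|v_\phi^*\|_w=\sup_{i\in J}\frac{w(i)}{w(\phi(i))}.
\end{equation}

\begin{lem}\label{fix}
Let $X$ be a compact space and let $g:X\to G_k$ be continuous. There is a
map $\tau:I\to I$ of the form $\tau(i)=\sigma(i,j(i))$, with $j(i)$ bounded,
such that $g$ is homotopic in $G_k$ to a map $g'$ satisfying
$$
 g'p=pg'=p,\qquad\mbox{where } p=P_{\tau(I)}.
$$
\end{lem}

\begin{pf}
We compute in the Banach algebra $C(X,\A_k)$, whose norm we also denote by
$\|\cdot\|_k$. Let $M=\max(\|g\|_k,\|g^{-1}\|_k)$. Let $\epsilon>0$ be a
small number, to be specified in terms of $M$ alone.

Choose a finite $\epsilon/2$-dense subset of the compact set of values of
$g$ and $g^{-1}$. Let $T_1,\ldots,T_m$ be the contractions
$M^{-1}waw^{-1}$ and their adjoints, where $a$ runs over this finite set and
$w$ over $W_k$. Take $N$ with $4M\sqrt{m/N}<\epsilon/2$. We apply Theorem
\ref{select}, which is proved in the last section, to the sets
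$$
 B_i=\{\sigma(i,j):1\le j\le N\},\qquad
 B_i'=\{\sigma(i,j):N<j\le2N\}.
$$
It gives $\tau(i)\in B_i$ and $\tau'(i)\in B_i'$ such that $p=P_{\tau(I)}$
and $q=P_{\tau'(I)}$ satisfy $M\|qT_lp\|<\epsilon/2$ for all $l$. Since $p$
and $q$ commute with the weights, it follows that
$$
 \|qgp\|_k\le\epsilon,\qquad \|pg^{-1}q\|_k\le\epsilon .
$$
We have $pq=0$. The matrix $v=v_{\tau'}v_\tau^*$ satisfies $v^*v=p$ and
$vv^*=q$, and $v,v^*\in\A$ by (\ref{SS}) and (\ref{vnorm}). The norms of $v$
depend on $N$, but they will not enter any estimate.

Consider the idempotent $e=gpg^{-1}$. We have $\|e\|_k\le M^2$ and
$\|qe\|_k,\|eq\|_k\le M\epsilon$. Hence $x=(1-q)e(1-q)$ satisfies
$\|x-e\|_k\le2M\epsilon$. For small $\epsilon$ the binomial series defines
$$
 f=x+\Big(x-\frac12\Big)\Big(\big(1+4(x^2-x)\big)^{-1/2}-1\Big).
$$
Then $(f-1/2)^2=1/4$, so $f$ is an idempotent, and $qf=fq=0$. Also
$\|f-e\|_k$ is bounded by a quantity which depends only on $M$ and
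$\epsilon$ and tends to $0$ with $\epsilon$. Put
$$
 z_0=fe+(1-f)(1-e)=1+(2f-1)(e-f),\qquad
 z=z_0\big(1-(e-f)^2\big)^{-1/2}.
$$
We specify $\epsilon$ so that these series converge and $\|z-1\|_k<1/2$.
Since $(e-f)^2$ commutes with $e$ and $f$, we have $ze=fz$. In the unitary
case $e$ and $f$ are self-adjoint and $z_0^*z_0=1-(e-f)^2$, so $z$ is
unitary. Thus in both cases $t\mapsto\exp(t\log z)g$ is a homotopy in $G_k$
from $g$ to $g_1=zg$, and $g_1pg_1^{-1}=f$.

We finish with two rotations. Suppose that $a,b$ satisfy $aba=a$, $bab=b$
and $a^2=b^2=0$. Then
$$
 \exp\theta(a-b)=1+(\cos\theta-1)(ab+ba)+\sin\theta\,(a-b),
$$
and the value $R(a,b)$ of this path at $\theta=\pi/2$ satisfies
$$
 R(a,b)\,ba=a=ab\,R(a,b).
$$
If $b=a^*$, the path consists of unitaries.

First take $a=vg_1^{-1}$ and $b=g_1v^*$. Then $ba=f$, $ab=q$, $a=qaf$ and
$b=fbq$, so the required relations follow from $qf=fq=0$. The map
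$g_2=R(a,b)g_1$ is homotopic to $g_1$ and satisfies
$$
 g_2p=R(a,b)fg_1=ag_1=v,\qquad qg_2=ag_1=v.
$$
Next let $R=R(v^*,v)$, so that $Rq=v^*=pR$. Then $g'=Rg_2$ is homotopic to
$g_2$, and $g'p=Rqv=p$ and $pg'=v^*qg_2=p$.
\end{pf}

\begin{lem}\label{swindle}
The group $G_k$ is contractible.
\end{lem}

\begin{pf}
A metrizable Banach manifold whose homotopy groups all vanish is
contractible \cite{Pa}. So it suffices to show that the map $g'$ of Lemma
\ref{fix} is homotopic to the constant $1$.

Let $J=I\setminus\tau(I)$ and $\mathcal C=P_J\A_kP_J$. Then $g'=h+p$, where
$h$ is a continuous map of $X$ into the invertible group, or the unitary
group, of $\mathcal C$. Define injections $\phi_j:J\to I$ by
$$
 \phi_0(i)=i,\qquad \phi_j(i)=\tau(\sigma(i,j))\quad(j\ge1).
$$
Their images are mutually disjoint. Write $s_j=v_{\phi_j}$. Let
$w\in\bigcup_lW_l$, with constant $c$ as in (\ref{SS}). Since
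$(w\circ\tau)/w$ is bounded above and away from zero, there is a constant
$D$, independent of $j$, such that
$$
 \|s_j\|_w\le Dc^j,\qquad \|s_j^*\|_w\le Dc^{-j},\qquad j\ge0 .
$$
For $r\in\{0,1\}$ and
$y=(y_{\alpha\beta})_{\alpha,\beta=0,1}\in M_2(\mathcal C)$ define a matrix
$$
 \Phi_r(y)=\sum_{j\ge0}\ \sum_{\alpha,\beta}
 s_{2j+r+\alpha}\,y_{\alpha\beta}\,s_{2j+r+\beta}^* .
$$
The terms belonging to different $j$ act on disjoint sets of coordinates.
Hence
$$
 \|\Phi_r(y)\|_w\le
 D^2\sum_{\alpha,\beta}c^{\alpha-\beta}\|y_{\alpha\beta}\|_w .
$$
This estimate shows first that $\Phi_r$ maps $M_2(P_J\A P_J)$ into $\A$, and
then that it maps $M_2(\mathcal C)$ continuously into $\A_k$. It is a
homomorphism and preserves adjoints. Thus
$\Psi_r(y)=\Phi_r(y)+1-\Phi_r(1)$ lies in $G_k$ whenever $y$ is invertible,
or unitary, respectively.

Let $o_\theta\in M_2(\R)$ be the rotation through the angle $\theta$, and
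put
$$
 y_\theta=\diag(h,1)\,o_\theta\,\diag(h^{-1},1)\,o_{-\theta}.
$$
Then $y_0=1$ and $y_{\pi/2}=\diag(h,h^{-1})$. On the successive copies
$\phi_j(J)$ of $J$ we have
$$
 \Psi_0(y_{\pi/2})=h\oplus h^{-1}\oplus h\oplus\cdots,\qquad
 \Psi_1(y_{\pi/2})=1\oplus h\oplus h^{-1}\oplus\cdots,
$$
and both are the identity on the remaining coordinates. Their product is
$g'$. Therefore $\theta\mapsto\Psi_0(y_\theta)\Psi_1(y_\theta)$ is a
homotopy from $1$ to $g'$.
\end{pf}

The passage to infinitely many levels is an argument of Mittag-Leffler type,
of a kind familiar for Fr\'echet algebras (cf.\ \cite{Da}). It uses the
following approximation.

\begin{lem}\label{approx}
There is a continuous map $Q:G_k\times(0,\infty)\to G_{k+1}$ such that
$Q(1,\eta)=1$ and
$$
 \|Q(g,\eta)-g\|_k<\eta,\qquad \|Q(g,\eta)^{-1}-g^{-1}\|_k<\eta .
$$
\end{lem}

\begin{pf}
The space $\g_{k+1}$ is dense in $\g_k$. A locally finite partition of unity
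therefore gives a continuous map $\kappa_0:\g_k\times(0,\infty)\to\g_{k+1}$
with $\|\kappa_0(a,\eta)-a\|_k<\eta/2$. Put
$\kappa(a,\eta)=\kappa_0(a,\eta)-\kappa_0(0,\eta)$. Then $\kappa(0,\eta)=0$
and $\|\kappa(a,\eta)-a\|_k<\eta$.

By Lemma \ref{swindle} there is a continuous $F:G_k\times[0,\infty)\to G_k$
with $F(g,0)=1$ and $F(g,t)=g$ for $t\ge1$. Replacing it by
$F(g,t)F(1,t)^{-1}$, we may suppose that $F(1,t)=1$. There is a continuous
function $\delta:G_k\to(0,1]$ such that
$$
 \|F(g,s)^{-1}F(g,t)-1\|_k<1/2\qquad\mbox{if } |s-t|\le\delta(g).
$$
Indeed, every sufficiently small constant has this property near a given
$g$, and such constants can be combined by a partition of unity. For
$j\ge1$ put
$$
 a_j(g)=\log\big(F(g,(j-1)\delta(g))^{-1}F(g,j\delta(g))\big)\in\g_k .
$$
These functions are continuous and vanish at $1$. Near any point only
finitely many of them are non-zero, and $g=e^{a_1(g)}e^{a_2(g)}\cdots$. Hence
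$$
 Q_0(g,\eta)=e^{\kappa(a_1(g),\eta)}e^{\kappa(a_2(g),\eta)}\cdots
$$
is a continuous map into $G_{k+1}$ with $Q_0(1,\eta)=1$. As $\eta\to0$ we
have $\|Q_0(g,\eta)^{\pm1}-g^{\pm1}\|_k\to0$ locally uniformly in $g$. One
more partition of unity gives a continuous function $\eta'(g,\eta)>0$ such
that $Q(g,\eta)=Q_0(g,\eta'(g,\eta))$ satisfies the two estimates.
\end{pf}

\noindent{\it Proof of Theorem \ref{main}.}
We construct continuous maps $F_k:G\times[0,1]\to G_k$ such that
$F_k(g,0)=1$, $F_k(g,1)=g$, and
\begin{equation}\label{cauchy}
 \|F_{k+1}(g,t)^{\pm1}-F_k(g,t)^{\pm1}\|_k\le2^{-k}.
\end{equation}
Lemma \ref{swindle} provides $F_0$. Suppose that $F_k$ is given. The same
lemma provides a continuous $K:G\times[0,1]\to G_{k+1}$ with $K(g,0)=1$ and
$K(g,1)=g$. With all operations taken pointwise, put
$$
 \eta=\frac{2^{-k}}{\|K\|_k+\|K^{-1}\|_k},\qquad
 F_{k+1}=K\,Q(K^{-1}F_k,\eta).
$$
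Since $K^{-1}F_k=1$ at $t=0$ and $t=1$, the map $F_{k+1}$ has the right end
points. The estimates of Lemma \ref{approx} give (\ref{cauchy}).

For each $l$ the maps $F_k$ and their pointwise inverses, $k\ge l$, converge
uniformly in $\A_l$. So the limit of $(F_k)$ is a continuous map into $G_l$
for every $l$, that is, a continuous map into $G$. It is a contraction of
$G$. \hfill$\square$

\section{Compact pairs and Sobolev scales}

A compact pair with sequence $\lambda$ generates the scale
$H_k=\ell^2(\lambda^k)$, $k\ge0$. These are the fractal scales of
\cite{F2}.

\begin{theo}\label{pair}
Let $0<\lambda_1\le\lambda_2\le\cdots$ be unbounded. Let $W$ be either
$(1,\lambda,\ldots,\lambda^m)$ for some $m\ge1$ or the infinite scale
$(1,\lambda,\lambda^2,\ldots)$. Then the following conditions are
equivalent:
\begin{enumerate}
\item $\GL(W)$ is contractible.
\item $\U(W)$ is contractible.
\item $\sup_n\lambda_{2n}/\lambda_n<\infty$.
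\item The pair $\ell^2(\lambda)\subset\ell^2(\N)$ is isomorphic to the direct
sum of two copies of itself.
\end{enumerate}
If they fail, then both groups have non-trivial $\pi_1$ in the complex case,
and non-trivial $\pi_0$ or $\pi_3$ in the real case.
\end{theo}

The sequence of the direct sum in (4) is
$\lambda_1,\lambda_1,\lambda_2,\lambda_2,\ldots$, so (3) and (4) are
equivalent by Theorem \ref{Fr}. For the other implications we need two
lemmas.

\begin{lem}\label{count}
Let $\mu$ be a weight on $I$ such that
$\mathcal N(t)=\#\{i:\mu(i)\le t\}$ is finite for all $t>0$. Suppose that
there is a $K>1$ with $\mathcal N(Kt)\ge2\mathcal N(t)$ for all $t>0$. Then
$(1,\mu,\mu^2,\ldots)$ is self-similar.
\end{lem}

\begin{pf}
For $r\in\Z$ let $I_r=\{i:K^{r-1}<\mu(i)\le K^r\}$. Then
$$
 \#I_r=\mathcal N(K^r)-\mathcal N(K^{r-1})\ge\mathcal N(K^{r-1})
 =\sum_{j\ge1}\#I_{r-j}.
$$
So for each $r$ there is an injection of
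$\bigcup_{j\ge1}I_{r-j}\times\{j\}$ into $I_r$. Together these form an
injection $\sigma:I\times\N\to I$ with
$K^{j-1}\mu(i)\le\mu(\sigma(i,j))\le K^{j+1}\mu(i)$. Thus (\ref{SS}) holds
for $w=\mu^k$ with $c=C=K^k$.
\end{pf}

Write $P_n=P_{\{1,\ldots,n\}}$. The definition of $\|\cdot\|_\lambda$ gives
\begin{equation}\label{gap}
 \|(1-P_{n'})aP_n\|\le\frac{\lambda_n}{\lambda_{n'+1}}\|a\|_\lambda,
 \qquad a\in\A(1,\lambda).
\end{equation}

\begin{lem}\label{trace}
If $\sup_n\lambda_{2n}/\lambda_n=\infty$, there is a bounded linear
functional $\omega$ on $\A(1,\lambda)$ with $\omega(1)=1$ and
$\omega(ab)=\omega(ba)$ for all $a,b$.
\end{lem}

\begin{pf}
Fix $L\in\N$ and write $n'=n+\lfloor n/L\rfloor$. There is an $n=n_L$ with
$\lambda_{n'+1}>L\lambda_n$. For otherwise, since $n'+1\ge(1+1/L)n$ and
$(1+1/L)^L\ge2$, iterating the opposite inequality $L$ times would give
$\lambda_{2n}\le L^L\lambda_n$ for all $n$.

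For this $n$ decompose
$$
 (1-P_n)aP_n=(P_{n'}-P_n)aP_n+(1-P_{n'})aP_n .
$$
The first term has rank at most $n/L$. The second has rank at most $n$ and,
by (\ref{gap}), norm at most $\|a\|_\lambda/L$. So the trace norm of
$(1-P_n)aP_n$ is at most $(n/L)(\|a\|+\|a\|_\lambda)$.

Put $\omega_L(a)=n^{-1}\Tr(P_naP_n)$. Then
$$
 \omega_L(ab-ba)=\frac1n\Tr\big(P_na(1-P_n)bP_n-P_nb(1-P_n)aP_n\big),
$$
which tends to $0$ as $L\to\infty$. We take for $\omega$ the limit of
$(\omega_L)$ along a free ultrafilter.
\end{pf}

\noindent{\it Proof of Theorem \ref{pair}.}
If $\lambda_{2n}\le K\lambda_n$ for all $n$, where $K>1$, then
$\mu=\lambda$ satisfies the hypothesis of Lemma \ref{count}. Hence (3)
implies (1) and (2) by Theorem \ref{main}.

Suppose that (3) fails. It suffices to find a map of a sphere of the stated
dimension into $\U(W)$ which is not null-homotopic in $\GL(1,\lambda)$.

Let $\mathcal B$ be the algebra $\A(1,\lambda)$ with complex scalars. The
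trace of Lemma \ref{trace} induces a homomorphism $K_0(\mathcal B)\to\C$
which takes $[1]$ to $1$. Therefore every unital homomorphism
$M_d(\C)\to\mathcal B$ is injective on $K_0$. For complex Banach algebras
Bott periodicity identifies $K_0$ naturally with $\pi_1$ and with $\pi_3$ of
the stable general linear group \cite[Section 9]{Bl}. So such a homomorphism
is injective on these homotopy groups as well.

In the complex case we take $d=1$. We conclude that the loop of scalars of
modulus one is not null-homotopic in $\GL(1,\lambda)$.

In the real case suppose first that $\lambda_{n+1}/\lambda_n$ is bounded.
Divide the coordinates into consecutive groups of four, and let the
quaternions $\mathbb H$ act on each $\R^4$ by left multiplication. This is a
unital homomorphism $\mathbb H\to\A(W)$ which maps the unit sphere $S^3$
into $\U(W)$. Its complexification gives a unital homomorphism
$M_2(\C)\to\mathcal B$. The inclusion
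$S^3=\mathrm{SU}(2)\subset\GL_2(\C)$ generates $\pi_3$ of the stable general
linear group of $M_2(\C)$. Hence our map of $S^3$ is not null-homotopic.

Finally suppose that $\lambda_{n+1}/\lambda_n$ is unbounded. Let $(g_t)$ be
a path in the real group $\GL(1,\lambda)$ with $g_0=1$. By (\ref{gap}),
$$
 \|P_n-(P_ng_t^{-1}P_n)(P_ng_tP_n)\|\le
 \frac{\lambda_n}{\lambda_{n+1}}\|g_t^{-1}\|\,\|g_t\|_\lambda .
$$
For a suitable $n$ the right side is less than $1$ for all $t$. The
$n\times n$ matrices $P_ng_tP_n$ are then invertible and so have positive
determinant. Thus the path cannot end at the element $\diag(-1,1,1,\ldots)$
of $\U(W)$. \hfill$\square$

\medskip
For example, Kuiper's theorem holds for $\lambda_n=n^s$ with $s>0$ and for
$\lambda_n=\log(n+1)$. It fails for $\lambda_n=2^n$ and already for
$\lambda_n=n^{\log n}$.

We turn to function spaces. For a Hilbert space $H$ and $\delta\ge0$ let
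$W^{i,2}_\delta(\R,H)$ be the Sobolev space with squared norm
$\sum_{l\le i}\int e^{2\delta|s|}\|u^{(l)}(s)\|^2ds$.

\begin{prop}\label{examples}
Each of the following is a self-similar diagonal scale, up to equivalence of
the norms on the levels $k\ge1$. Hence its groups $\GL$ and $\U$ are
contractible, as are those of its finite initial segments.
\begin{enumerate}
\item The Sobolev spaces $W^{k,2}$, $k\ge0$, of sections of a non-zero
vector bundle over a closed manifold of dimension $d\ge1$.
\item The pair $W^{1,2}_0(\Omega)\subset L^2(\Omega)$ for a non-empty
bounded open set $\Omega\subset\R^d$.
\item The path spaces
$$
 E_k=\bigcap_{i=0}^kW^{i,2}_{\delta_k}(\R,H_{k-i}),\qquad k\ge0,
$$
where $0=\delta_0\le\delta_1\le\cdots$ and $H_k=\ell^2(\lambda^k)$ is any
fractal scale.
\end{enumerate}
\end{prop}

The spaces in (3) are the Floer trajectory spaces of \cite{FW1}. They
include the weighted Sobolev spaces $W^{k,2}_{\delta_k}$ of the cylinder
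$\R\times S^1$. No growth condition on $\lambda$ is needed there.

\medskip
\begin{pf}
In (1) an eigenbasis of $(1+\nabla^*\nabla)^{1/2}$ identifies the scale with
$(\ell^2(\lambda^k))$, and $\lambda_n$ is comparable to $n^{1/d}$ by Weyl's
law (cf.\ \cite{Ka}). In (2) we use the Dirichlet Laplacian, and the same
growth follows by comparing $\Omega$ with an inner and an outer cube. In
both cases Lemma \ref{count} applies.

For (3) we use the local sine basis of Coifman and Meyer \cite{CM}: there is
a real smooth function $b$ with compact support in $(-1,2)$ such that
$$
 \psi_{\ell n}(s)=\sqrt2\,b(s-\ell)\sin\big(\pi(n-\tfrac12)(s-\ell)\big),
 \qquad \ell\in\Z,\ n\in\N,
$$
is an orthonormal basis of $L^2(\R)$. The squared norm of $u$ in the scalar
space $W^{i,2}_\delta(\R)$ is comparable to
$$
 \sum_{\ell,n}e^{2\delta|\ell|}n^{2i}|\langle u,\psi_{\ell n}\rangle|^2 .
$$
Indeed, for fixed $\ell$ these coefficients are, up to a constant factor,
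among the Fourier sine coefficients of $b\,u(\cdot+\ell)$ on $\R/4\Z$. So
Parseval's identity bounds the sum by a multiple of the squared norm.
Conversely, Parseval's identity and the Leibniz rule bound the squared
$W^{i,2}$ norm of $\sum_nx_n\psi_{\ell n}$ by a multiple of
$\sum_nn^{2i}|x_n|^2$. In both directions one sums over $\ell$, using that
each point lies in at most three of the intervals $(\ell-1,\ell+2)$.

Now expand also in the standard basis $(e_\nu)$ of $H_0$. Since
$\sum_{i\le k}n^{2i}\lambda_\nu^{2(k-i)}$ is comparable to
$(n+\lambda_\nu)^{2k}$, this identifies $E_k$ with $\ell^2(w_k)$, where
$$
 w_k(\ell,n,\nu)=e^{\delta_k|\ell|}\mu(n,\nu)^k,\qquad
 \mu(n,\nu)=n+\lambda_\nu .
$$
If $\mu(n,\nu)\le t$, then $\mu(2n-1,\nu)\le2t$ and $\mu(2n,\nu)\le2t$. So
$\mu$ satisfies the hypothesis of Lemma \ref{count} with $K=2$. We apply the
resulting injection to $(n,\nu)$ and keep $\ell$ fixed. This gives
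(\ref{SS}) for every $w_k$.
\end{pf}

\begin{rem}
A principal bundle with contractible structure group over a paracompact
Hausdorff space has a section \cite{Do}. Thus, for self-similar $W$, every
bundle of scales over such a base with continuous transition maps into
$\GL(W)$ has one trivialization which serves for all levels.

For instance, let $X_1\subset X_0$ be a two-level manifold in the sense of
\cite{FW2}, modelled on a pair satisfying condition (3) of Theorem
\ref{pair}, and let $X_1$ be paracompact and Hausdorff. The changes of
charts are $C^1$ on both levels. Hence the pair of bundles
$TX_1\subset TX_0|X_1$ is trivial as a pair.

If that condition fails, the maps found in the proof of Theorem \ref{pair}
are clutching maps of non-trivial bundles of pairs over $S^1$, $S^2$ or
$S^4$. Each of the two levels of such a bundle is trivial by itself.
\end{rem}

When the groups of a compact pair are not contractible, we have exhibited
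only one non-trivial homotopy class. This leaves the following.

\medskip
\noindent{\it Problem} Compute the homotopy groups of $\GL(1,\lambda)$ and
$\U(1,\lambda)$ when $\lambda_{2n}/\lambda_n$ is unbounded.

\section{A selection lemma}

It remains to prove the estimate used in Lemma \ref{fix}. Its point is that
one coordinate is retained from each of a prescribed family of sets, whose
size depends only on the number of operators and on the accuracy. The use of
\cite{MSS} to make selections of this kind is due to Bownik and Londner
\cite{BL}, and is developed further in \cite{Bo}.

\begin{theo}\label{select}
Let $T_1,\ldots,T_m$ be contractions on $\ell^2(I)$. Let $(B_i)_{i\in I}$
and $(B_i')_{i\in I}$ be two families, each consisting of mutually disjoint
$N$-element subsets of $I$. Then one can choose $\tau(i)\in B_i$ and
$\tau'(i)\in B_i'$ so that
$$
 \|P_{\tau'(I)}T_lP_{\tau(I)}\|\le4\sqrt{m/N},\qquad l=1,\ldots,m.
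$$
\end{theo}

\begin{pf}
We use the following theorem. {\em Let $X_1,\ldots,X_n$ be independent
random positive semidefinite matrices, each taking finitely many values. If
$\sum_i\mathbb EX_i\le1$ and $\mathbb E\,\Tr X_i\le\epsilon$ for all $i$,
then $\|\sum_iX_i\|\le(1+\sqrt\epsilon)^2$ with positive probability.} For
matrices of rank one this is the main theorem of \cite{MSS}. The extension
to arbitrary rank is due to M. Cohen, Br\"and\'en \cite{Br} and Bownik; see
\cite[Theorem 1.1]{Bo}.

The case $\epsilon=1$ has the following consequence.

\medskip
\noindent$(*)$ Let $\eta>0$. For each $i\in I$ let $Y_{i,b}$, with $b$ in an
$N$-element set $F_i$, be positive trace class operators on $\ell^2(I)$.
Suppose that
$$
 \frac1N\sum_i\sum_{b\in F_i}Y_{i,b}\le\eta1,\qquad
 \frac1N\sum_{b\in F_i}\Tr\,Y_{i,b}\le\eta\quad(i\in I).
$$
Then one can choose $b(i)\in F_i$ so that $\sum_iY_{i,b(i)}\le4\eta1$.

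\medskip
To see this, let $J\subset I$ be finite. Apply the quoted theorem to the
matrices $\eta^{-1}P_JY_{i,b(i)}P_J$, $i\in J$, where the $b(i)$ are
independent and uniformly distributed. It shows that the choices satisfying
$\sum_{i\in J}P_JY_{i,b(i)}P_J\le4\eta1$ form a non-empty closed subset of
the compact space $\prod_iF_i$. These subsets decrease as $J$ increases, and
any point of their intersection is the required choice.

We first select the rows. For $b\in B'_{i'}$ let $Y_{i',b}$ be the diagonal
operator whose $i$-th entry is
$$
 \frac1N\sum_{l=1}^m\sum_{a\in B_i}|\langle T_le_a,e_b\rangle|^2 .
$$
The sets $B_i$ are disjoint and the rows of $T_l$ have norm at most $1$, so
$\Tr\,Y_{i',b}\le m/N$. The sets $B'_{i'}$ are disjoint and the columns of
$T_l$ have norm at most $1$, so every diagonal entry of
$N^{-1}\sum_{i'}\sum_bY_{i',b}$ is at most $m/N$. By $(*)$ with $\eta=m/N$
we obtain $\tau'(i')\in B'_{i'}$ such that $q=P_{\tau'(I)}$ satisfies
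\begin{equation}\label{cols}
 \frac1N\sum_{a\in B_i}\sum_{l=1}^m\|qT_le_a\|^2\le\frac{4m}N,
 \qquad i\in I.
\end{equation}

We now select the columns. For $a\in B_i$ put
$$
 Z_{i,a}=\sum_{l=1}^mqT_lP_{\{a\}}T_l^*q .
$$
Then $N^{-1}\sum_i\sum_aZ_{i,a}\le(m/N)1$, and (\ref{cols}) says that the
average of $\Tr\,Z_{i,a}$ over $a\in B_i$ is at most $4m/N$. By $(*)$ with
$\eta=4m/N$ we obtain $\tau(i)\in B_i$ such that $p=P_{\tau(I)}$ satisfies
$$
 \sum_{l=1}^m(qT_lp)(qT_lp)^*\le\frac{16m}N\,1 .
$$
Each summand is positive, so $\|qT_lp\|\le4\sqrt{m/N}$ for every $l$.
\end{pf}

\end{document}
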